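\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Convergence of matrix hydrodynamics via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeitlin's model replaces an ideal two-dimensional (2-D) fluid on the sphere by a flow of $N\times N$ matrices.
Modin and Viviani showed that the matrix flow converges to the fluid flow as $N\to\infty$.
We give a short, self-contained proof of their theorem, including its quantitative form.
The character of $\mathrm{SU}(2)$ shows that, on spherical harmonics of degrees $a$ and $b$ with $ab\leq N/2$, the commutator matches the Poisson bracket with relative error at most $2(ab/N)^2$.
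For larger degrees a trivial bound suffices, and Schur's lemma adds up the pieces.
The same argument gives convergence for vorticity in $H^s$ with $s>2$, at the rate $N^{-2}$ when $s>4$.
\end{abstract}

\maketitle

\section{Introduction}

Paint a smooth pattern of vorticity on a sphere and let an ideal fluid carry it along.
Encode the same pattern in a skew-Hermitian $N\times N$ matrix and let the matrix evolve by a commutator equation.
For large $N$ the two motions stay close.
Why is that, and how close are they?

The matrix equation is due to Zeitlin~\cite{Ze1991,Ze2004}.
It builds on Hoppe's~\cite{Ho1982} discovery that the structure constants of $\su(N)$ tend to those of the Poisson algebra of the sphere.
Gallagher~\cite{Ga2002} proved convergence of the model on the torus, where the Fourier basis makes both brackets explicit.
On the sphere, Modin and Viviani~\cite[Thms.~4 and~19]{MoVi2026} obtained $L^2$ convergence, with rates, for vorticity in $H^{3+\varepsilon}$.
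Their proof imports entrywise estimates of the structure constants from Flandoli, Pappalettera, and Viviani~\cite{FlPaVi2022}, sums them over four frequency regions with further subcases, and treats the truncation error separately.
Related results include the bracket estimates in spectral norm of Charles and Polterovich~\cite{ChPo2018}, the convergence of Jacobi fields by Modin and Perrot~\cite{MoPe2024}, and Vrabel's~\cite{Vr2026} second-order estimates for the linearization at polynomial zonal flows.

The purpose of this note is to prove the theorem of Modin and Viviani by a shorter route, which uses none of these results.
It has three parts.
\begin{enumerate}
\item On harmonics of degrees $a,b$ with $ab\leq N/2$, we compare the two brackets by their \emph{ratio}.
The ratio does not involve azimuthal indices, and it can be read off from the character of $\mathrm{SU}(2)$ (Lemma~\ref{lem:ratio}).
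\item For $ab>N/2$ no cancellation is needed, since the factor $N$ in front of the commutator is then at most $2ab$, the cost of one derivative on each argument.
Schur's lemma makes the different degrees orthogonal.
The outcome is a single inequality that covers consistency, stability, and truncation (Proposition~\ref{prop:spatial}).
\item An energy estimate concludes (Theorem~\ref{thm:detailed}).
\end{enumerate}

Several ingredients are borrowed.
The energy estimate is that of Gallagher, as adapted in~\cite{MoVi2026}.
Generating functions for the rotation group go back to Schwinger~\cite{Sc1952} and Bargmann~\cite{Ba1962}, and Joung and Mkrtchyan~\cite{JoMk2014} used traces of three exponentials of nilpotent elements to encode the structure constants of higher-spin algebras.
The exact ratio that we rederive is a form of Hoppe's structure constants, that is, of Racah's formula~\cite{Ra1942} for a $6j$-symbol.
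What we add is its uniform estimate up to the threshold $ab=N/2$, and the summation in the second part.

We fix the setting in Sec.~\ref{sec:background}, and give the proof in Sec.~\ref{sec:characters}--\ref{sec:proof}.

\section{Background: the Euler and Euler--Zeitlin equations}\label{sec:background}

Let $x_1,x_2,x_3$ be the coordinate functions on the unit sphere $\Ss^2$, with area form $\mu$ and Poisson bracket $\{f,g\}=x\cdot(\nabla f\times\nabla g)$.
Let $V_\ell$ be the space of real spherical harmonics of degree $\ell$, and $\Pi_\ell$ the orthogonal projection onto it.
For functions with zero mean we use the Sobolev norms
\[
\norm{f}_s^2=\sum_{\ell\geq1}\ell^{2s}\norm{\Pi_\ell f}_{L^2}^2 .
\]
The 2-D Euler equations for a vorticity $\omega$ with zero mean are
\begin{equation}\label{eq:euler}
\dot\omega+\{\omega,\psi\}=0,\qquad -\Delta\psi=\omega .
\end{equation}
We recall the classical well-posedness result (\emph{cf.}~Taylor~\cite{Ta2016}).
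If $\omega(0)\in H^s$ with $s>2$, there is a unique global solution that is locally bounded in $H^s\subset C^1$.
It is $C^1$ in time with values in $L^2$, and it conserves $\norm{\omega}_0$.

\subsection{Quantization via null vectors}

Let $N\geq2$, and let $S_1,S_2,S_3\in\su(N)$ generate the irreducible representation of dimension $N$, with $[S_1,S_2]=S_3$ and cyclic permutations.
We equip functions and matrices with the inner products
\[
\langle f,g\rangle=\int_{\Ss^2}fg\,\mu,\qquad
\langle M,M'\rangle=-\frac{4\pi}{N}\tr(MM'),
\]
and write $\norm{\cdot}_0$ for both norms.
Under the action $[S_j,\cdot\,]$ one has $\mathfrak u(N)\simeq V_0\oplus\dots\oplus V_{N-1}$.
The quantization map $T_N\colon L^2(\Ss^2)\to\mathfrak u(N)$ is an isometry on this sum, vanishes on $V_\ell$ for $\ell\geq N$, and is equivariant:
\[
T_N\{x_j,f\}=[S_j,T_Nf]
\]
(\emph{cf.}~\cite{HoYa1998} and \cite[Sec.~3.1]{MoVi2026}).
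These properties determine $T_N$ up to one sign on each $V_\ell$.

To specify the signs, extend $T_N$, the brackets, and all inner products complex linearly in each argument.
Call $u\in\Cc^3$ \emph{null} if $u\cdot u=0$.
Every null vector is a rotated multiple of $(1,\ii,0)$.
For $\ell<N$, the function $(x_1+\ii x_2)^\ell$ and the matrix $(S_1+\ii S_2)^\ell$ are vectors of the same extreme weight in their copies of $V_\ell\otimes\Cc$.
By equivariance, there is therefore a constant $\kappa_\ell$ such that
\begin{equation}\label{eq:null}
T_N(\ii u\cdot x)^\ell=\ii\kappa_\ell\,(2u\cdot S)^\ell
\qquad\text{for all null }u .
\end{equation}
The constant is real, as we verify below, and the standard choice of signs is $\kappa_\ell>0$.
It agrees with the signs of Berezin--Toeplitz quantization, and it gives $T_N1=\ii I$ and $T_Nx_j=\hbar S_j$, where $\hbar=2/\sqrt{N^2-1}$.
Notice also that, by irreducibility, the functions $(u\cdot x)^\ell$ with $u$ null span $V_\ell\otimes\Cc$ for every $\ell$.

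With $\Delta_N=\sum_j[S_j,[S_j,\cdot\,]]$, the Euler--Zeitlin equations for $W(t)\in\su(N)$ are
\begin{equation}\label{eq:zeitlin}
\dot W+\frac1\hbar[W,P]=0,\qquad-\Delta_NP=W .
\end{equation}
They conserve $\norm{W}_0$, so solutions are global.
We move the commutator to the sphere and name its defect:
\[
\{f,g\}_N=\frac1\hbar T_N^*[T_Nf,T_Ng],\qquad
R(f,g)=\{f,g\}_N-\{f,g\}.
\]
Since $T_NT_N^*$ is the identity and $T_N\Delta=\Delta_NT_N$, the function $\omega_N=T_N^*W$ solves
\begin{equation}\label{eq:lifted}
\dot\omega_N+\{\omega_N,\psi_N\}_N=0,\qquad-\Delta\psi_N=\omega_N .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\omega$ solve \eqref{eq:euler} with $\omega(0)\in H^s$ for some $s>2$, and let $W$ solve \eqref{eq:zeitlin} with $W(0)=T_N\omega(0)$.
Then $\norm{T_N^*W(t)-\omega(t)}_{0}\to0$ as $N\to\infty$, uniformly on bounded time intervals.
The error is $O(N^{-\theta})$ for every $\theta\in[0,2]$ with $\theta<s-2$.
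\end{theorem}

The proof is in Sec.~\ref{sec:proof}, where Theorem~\ref{thm:detailed} gives explicit bounds for arbitrary $W(0)$.

\section{Commutators via characters}\label{sec:characters}

\begin{lemma}[Relative bracket error]\label{lem:ratio}
Let $f\in V_a$ and $g\in V_b$, where $a,b\geq1$ and $\delta=ab/N\leq1/2$.
Then
\[
\norm{R(f,g)}_0\leq2\delta^2\norm{\{f,g\}}_0 .
\]
\end{lemma}

\begin{proof}
For null vectors $u,v,w$, put
\[
p=v\cdot w,\quad q=w\cdot u,\quad r=u\cdot v,\quad
\sigma=p+q+r,\quad\tau=(u\times v)\cdot w .
\]
The Gram determinant gives $\tau^2=2pqr$.
We evaluate the two brackets on the exponentials $e_u=\exp(\ii u\cdot x)$ and $E_u=\ii\exp(2u\cdot S)$.

\smallskip
\textbf{Step 1: generating functions.}
Let $d_\ell=\prod_{m=1}^\ell(N^2-m^2)$, and define
\[
F(z)=\sum_{\ell\geq0}\frac{1}{(2\ell+1)!!}\frac{(-z)^\ell}{\ell!},\qquad
F_N(z)=\sum_{\ell\geq0}\frac{d_\ell}{(2\ell+1)!!}\frac{(-z)^\ell}{\ell!}.
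\]
The mean of $\exp(\ii y\cdot x)$ over $\Ss^2$ is $\sin|y|/|y|=F(y\cdot y/2)$, and the last expression is valid for all $y\in\Cc^3$.
We have $\{e_u,e_v\}=-\big((u\times v)\cdot x\big)e_ue_v$.
Differentiating the mean at $y=u+v+w$ in the direction $u\times v$ thus gives the second of the identities
\begin{equation}\label{eq:classical}
\langle e_u,e_v\rangle=4\pi F(r),\qquad
\langle\{e_u,e_v\},e_w\rangle=4\pi\ii\,\tau F'(\sigma).
\end{equation}

For the matrices, view vectors as pure complex quaternions, so that $uv=-u\cdot v+u\times v$.
Then $u\mapsto2u\cdot S$ is the derivative of the $N$-dimensional irreducible representation of the group $\mathrm{SL}(2,\Cc)$ of unit complex quaternions.
At a quaternion with scalar part $\cos\vartheta$, its character is the Chebyshev polynomial $U_{N-1}(\cos\vartheta)=\sin N\vartheta/\sin\vartheta$.
Moreover, $U_{N-1}(1-z)=NF_N(z)$, because $U_{N-1}(1)=N$ and Chebyshev's differential equation gives $(2\ell+1)U_{N-1}^{(\ell)}(1)=(N^2-\ell^2)U_{N-1}^{(\ell-1)}(1)$.

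A null vector has $u^2=0$, so $\exp u=1+u$.
The scalar part of $(1+u)(1+v)(1+w)$ is $1-\sigma-\tau$.
Hence
\[
\tr\big(\exp(2u\cdot S)\exp(2v\cdot S)\exp(2w\cdot S)\big)=NF_N(\sigma+\tau).
\]
Taking $w=0$ gives $\langle E_u,E_v\rangle=4\pi F_N(r)$.
Since $T_N$ is isometric, comparison with \eqref{eq:null} and \eqref{eq:classical} shows that $\kappa_\ell^2d_\ell=1$, so $\kappa_\ell=d_\ell^{-1/2}$ for $\ell<N$.
Exchanging $u$ and $v$ reverses the sign of $\tau$.
With $1/\hbar=\sqrt{d_1}/2$ and Taylor's formula, we get
\begin{equation}\label{eq:quantum}
\begin{aligned}
\frac1\hbar\langle[E_u,E_v],E_w\rangle
&=2\pi\ii\sqrt{d_1}\,\big(F_N(\sigma+\tau)-F_N(\sigma-\tau)\big)\\
&=4\pi\ii\sqrt{d_1}\;\tau\sum_{k\geq0}\frac{(2pqr)^k}{(2k+1)!}F_N^{(2k+1)}(\sigma).
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 2: the ratio.}
Fix $c\geq0$ and extract from \eqref{eq:classical} and \eqref{eq:quantum} the part that is homogeneous of degree $(a,b,c)$ in $(u,v,w)$.
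Both bracket expressions are $\tau$ times a power series in $p,q,r$.
The only monomial of this form and degree is
\[
\tau\,p^{n-a}q^{n-b}r^{n-c},\qquad\text{where}\quad a+b+c=2n+1 .
\]
It exists only if $n$ is an integer with $n\geq\max(a,b,c)$, and then
\[
c\leq n\leq a+b-1\leq ab\leq N/2 .
\]
For all other $c$ we have $\Pi_c\{f,g\}=\Pi_c\{f,g\}_N=0$ (for $c\geq N$ the latter holds by definition).

The coefficient of the monomial in \eqref{eq:quantum} is $4\pi\ii\sqrt{d_1}\sum_k\gamma_k$, where
\[
\gamma_k=\frac{2^kF_N^{(n-k)}(0)}{(2k+1)!\,(n-a-k)!\,(n-b-k)!\,(n-c-k)!}
\]
for $0\leq k\leq n-\max(a,b,c)$.
Its coefficient in \eqref{eq:classical} is $4\pi\ii\gamma_0/d_n$.
By \eqref{eq:null}, and since powers of null linear forms span the harmonics, we conclude that
\begin{equation}\label{eq:rho}
\Pi_c\{f,g\}_N=\rho\,\Pi_c\{f,g\},\qquad
\rho=\lambda\sum_k\frac{\gamma_k}{\gamma_0},\qquad
\lambda=\Big(\frac{d_n}{d_a}\,\frac{d_n}{d_c}\,\frac{d_1}{d_b}\Big)^{1/2}.
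\end{equation}

\smallskip
\textbf{Step 3: the estimate.}
By antisymmetry we may assume $b\leq a$.
Then $2n+1\leq4a$ and $n-b\leq a$.
Also $(n-a)+(n-c)=b-1$, so $(n-a)(n-c)\leq b^2/4$.
Consequently,
\[
0\leq-\frac{\gamma_{k+1}}{\gamma_k}
=\frac{2(n-a-k)(n-b-k)(n-c-k)(2n-2k+1)}{(2k+2)(2k+3)\big(N^2-(n-k)^2\big)}
\leq\frac{2a^2b^2}{6\cdot\frac34N^2}\leq\delta^2 .
\]
The sum in \eqref{eq:rho} thus alternates with terms of decreasing size, and it lies in $[1-\delta^2,1]$.

Next, $\lambda^2$ is a quotient of two products, each with $b-1$ factors in $[N^2-n^2,N^2]$.
Since $n\leq2a$ and $4(b-1)\leq b^2$,
\[
\lambda^{\pm2}\geq\big(1-n^2/N^2\big)^{b-1}\geq1-(b-1)n^2/N^2\geq1-\delta^2 .
\]
Hence $(1-\delta^2)^2\leq\rho\leq(1-\delta^2)^{-1}$, which gives $|\rho-1|\leq2\delta^2$ for every $c$.
The lemma follows from Parseval's identity.
\end{proof}

\begin{remark}
For $b=1$, formula \eqref{eq:rho} gives $\rho=1$, as equivariance demands.
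For $(a,b,c)=(2,2,3)$ it gives $\rho^2=(N^2-9)/(N^2-4)$, so the order $N^{-2}$ in Lemma~\ref{lem:ratio} is sharp.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first pass from single degrees to general functions with zero mean.
Write
\[
|g|_\theta=\sum_{b\geq1}b^{3/2+\theta}\norm{\Pi_bg}_0 .
\]
By the Cauchy--Schwarz inequality, $|g|_\theta\leq C(s,\theta)\norm{g}_s$ whenever $s>2+\theta$.

\begin{proposition}[Spatial convergence]\label{prop:spatial}
Let $0\leq\theta\leq2$, $f\in H^{1+\theta}$, and $g\in H^s$ with $s>2$.
Then
\[
\norm{R(f,g)}_0\leq8N^{-\theta}\norm{f}_{1+\theta}\,|g|_\theta .
\]
\end{proposition}

\begin{proof}
For fixed $N$, the map $R\colon H^1\times H^s\to L^2$ is continuous.
We may therefore assume that $f$ is a finite sum of harmonics and, by the triangle inequality, that $g\in V_b$.
Let $(Y_m)$ be an orthonormal basis of $V_b$, and put
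\[
Q(f)=\sum_m\norm{R(f,Y_m)}_0^2,\qquad\text{so that}\qquad
\norm{R(f,g)}_0^2\leq Q(f)\norm{g}_0^2 .
\]
The quadratic form $Q$ is independent of the basis, and $R$ is equivariant, so $Q$ is rotation invariant.
The spaces $V_a$ are irreducible and pairwise inequivalent.
Schur's lemma thus gives $Q(f)=\sum_aQ(\Pi_af)$.

Let $h\in V_a$.
The function $\sum_m|\nabla Y_m|^2$ is rotation invariant, hence equal to its mean $(2b+1)b(b+1)/4\pi$.
Therefore
\begin{equation}\label{eq:sum1}
\sum_m\norm{\{h,Y_m\}}_0^2\leq\frac{(2b+1)b(b+1)}{4\pi}\,a(a+1)\norm{h}_0^2\leq a^2b^3\norm{h}_0^2 .
\end{equation}
Likewise, with $Z_m=T_NY_m$, the matrix $\sum_mZ_m^2$ commutes with each $S_j$ and is thus scalar.
Its trace shows that it equals $-\frac{2b+1}{4\pi}I$ if $b<N$, while $Z_m=0$ if $b\geq N$.
So $\sum_m\norm{MZ_m}_0^2$ and $\sum_m\norm{Z_mM}_0^2$ are at most $\frac{2b+1}{4\pi}\norm{M}_0^2$ for every matrix $M$, in the scaled Frobenius norm.
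Bounding the two halves of the commutator separately gives
\begin{equation}\label{eq:sum2}
\sum_m\norm{\{h,Y_m\}_N}_0^2\leq\frac{4}{\hbar^2}\,\frac{2b+1}{4\pi}\norm{h}_0^2\leq\frac{N^2b}{4}\norm{h}_0^2 .
\end{equation}
If $2ab\leq N$, we combine \eqref{eq:sum1} with Lemma~\ref{lem:ratio}.
If $2ab>N$, we combine it with \eqref{eq:sum2}, whose right-hand side is then at most $a^2b^3\norm{h}_0^2$.
In both cases
\[
Q(h)\leq4a^2b^3\min(1,2ab/N)^4\norm{h}_0^2\leq4a^2b^3(2ab/N)^{2\theta}\norm{h}_0^2 .
\]
Summing over $a$ yields $Q(f)\leq64N^{-2\theta}b^{3+2\theta}\norm{f}_{1+\theta}^2$.
\end{proof}

\begin{theorem}[Space-time convergence]\label{thm:detailed}
Let $\omega$ solve \eqref{eq:euler} with $\omega(0)\in H^s$, $s>2$.
Let $W$ solve \eqref{eq:zeitlin} with any $W(0)\in\su(N)$, and put $\omega_N=T_N^*W$.
Then, for all $t\geq0$,
\begin{equation}\label{eq:main}
\norm{\omega_N(t)-\omega(t)}_0\leq
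\Big(\norm{\omega_N(0)-\omega(0)}_0+\int_0^tB\Big)
\exp\int_0^t\big(\norm{\nabla\omega}_{L^\infty}+A\big),
\end{equation}
with either of the following choices of the functions $A$ and $B$.
\begin{enumerate}
\item[(i)] For $\theta\in[0,2]$ with $\theta<s-2$,
\[
A=C(s)\norm{\omega}_s,\qquad B=C(s,\theta)N^{-\theta}\norm{\omega}_1\norm{\omega}_s .
\]
\item[(ii)] For $s=3+\varepsilon$ with $\varepsilon>0$, and $0<\beta<2/5$,
\begin{align*}
A&=8\norm{\omega}_1+16N^{-\beta\varepsilon}\norm{\omega}_{3+\varepsilon},\\
B&=8N^{5\beta-2}\norm{\omega(0)}_0^2+24N^{-\beta\varepsilon}\norm{\omega(0)}_0\norm{\omega}_{3+\varepsilon}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta=\omega_N-\omega$ and $\phi=\psi_N-\psi$.
Subtracting \eqref{eq:euler} from \eqref{eq:lifted} gives
\[
\dot\eta=\{\psi_N,\eta\}_N+\{\phi,\omega\}+R(\phi,\omega)+R(\psi,\omega).
\]
The first term is orthogonal to $\eta$, by cyclicity of the trace.
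Since $-\Delta\phi=\eta$, the second has norm at most $\norm{\nabla\omega}_{L^\infty}\norm{\eta}_0$.
Thus
\[
\frac12\frac{d}{dt}\norm{\eta}_0^2\leq\big(\norm{\nabla\omega}_{L^\infty}+A\big)\norm{\eta}_0^2+B\norm{\eta}_0,
\]
and Gr\"onwall's lemma gives \eqref{eq:main}, provided that
\begin{equation}\label{eq:AB}
\norm{R(\phi,\omega)}_0\leq A\norm{\eta}_0\qquad\text{and}\qquad\norm{R(\psi,\omega)}_0\leq B .
\end{equation}
We have $\norm{\phi}_2\leq\norm{\eta}_0$, $\norm{\psi}_1\leq\norm{\omega}_0$, and $\norm{\psi}_3\leq\norm{\omega}_1$.
For (i), the bounds \eqref{eq:AB} are therefore Proposition~\ref{prop:spatial} with the exponents $0$ and $\theta$, respectively.

For (ii), let $K=N^\beta\leq\sqrt N$, and split $\omega=\omega'+\omega''$ into degrees $\leq K$ and $>K$.
The Cauchy--Schwarz inequality gives
\[
|\omega'|_1\leq K^2\norm{\omega}_1,\qquad
|\omega'|_2\leq K^4\norm{\omega}_0,\qquad
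|\omega''|_0\leq2K^{-\varepsilon}\norm{\omega}_{3+\varepsilon}.
\]
So, by Proposition~\ref{prop:spatial},
\begin{align*}
\norm{R(\phi,\omega)}_0&\leq\big(8N^{-1}K^2\norm{\omega}_1+16K^{-\varepsilon}\norm{\omega}_{3+\varepsilon}\big)\norm{\eta}_0,\\
\norm{R(\psi,\omega)}_0&\leq\big(8N^{-2}K^4\norm{\omega}_1+16K^{-\varepsilon}\norm{\omega}_{3+\varepsilon}\big)\norm{\omega}_0 .
\end{align*}
In the last line, insert $\norm{\omega}_1\leq K\norm{\omega}_0+K^{-2-\varepsilon}\norm{\omega}_{3+\varepsilon}$ and $\norm{\omega}_0=\norm{\omega(0)}_0$.
Since $K^2\leq N$, we obtain \eqref{eq:AB}.
\end{proof}

If $W(0)=T_N\omega(0)$, then $\norm{\omega_N(0)-\omega(0)}_0\leq N^{-s}\norm{\omega(0)}_s$.
Theorem~\ref{thm:main} now follows from (i).

\begin{remark}
Part (ii) contains the quantitative theorem of Modin and Viviani~\cite[Thm.~19]{MoVi2026}.
Their bound is \eqref{eq:main} with the terms listed in (ii), with unspecified constants, together with further non-negative terms that involve a parameter $0<\alpha<2/3$.
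These are multiples of
\begin{align*}
&N^{3\alpha-2}\norm{\omega}_1\quad\text{and}\quad N^{5\beta-2}\norm{\omega(0)}_0&&\text{in }A,\\
&N^{3\alpha-2}\norm{\omega(0)}_0\norm{\omega}_1\quad\text{and}\quad N^{-\alpha\varepsilon}\norm{\omega}_{1+\varepsilon}\norm{\omega}_1&&\text{in }B.
\end{align*}
Optimizing over $\beta$ gives the rate $N^{-2\varepsilon/(5+\varepsilon)}$.
For the same data, part (i) gives $N^{-1}$ for every $\varepsilon>0$, and $N^{-2}$ for $\varepsilon>1$.
\end{remark}

\end{document}
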